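# A dark dipolar fluid of excitons without self-binding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar excitons form a dense dark phase whose contraction and fixed density have been attributed to short-range attraction and close packing. We test this picture with rigorous bounds on the Coulomb electron–hole bilayer, keeping Fermi statistics and the dark–bright splitting. We prove that beyond an explicit layer separation, independent of particle number and mass ratio, no cluster or liquid of excitons is bound. The same inequality shows that the dilute ground state consists of dark excitons. Our sufficient separation, 1600 Bohr radii, is far larger than in experiments, so we also prove two bounds valid at every separation. For GaAs layers 16 nm apart, they exclude self-binding at densities of $8\times10^{10}\,\mathrm{cm^{-2}}$ and above, and exclude incompressibility of the Coulomb fluid at every density.

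---

Indirect excitons (IXs) are bound pairs of an electron and a hole in separate parallel layers. Their aligned dipoles repel at long range, while exchange and van der Waals forces can attract at short range. In GaAs they have two bright spin states and two slightly lower dark ones, which led to the prediction of a dark condensate [1]. Cohen *et al.* [2] observed an IX cloud contract into a mostly dark phase with an estimated density of $(9\text{–}10)\times10^{10}\,\mathrm{cm^{-2}}$. They interpreted it as an incompressible, closely packed liquid and suggested an attractive interaction as its cause.

Existing theories treat either a few carriers or an approximate many-body model. Meyertholen and Fogler showed that *two* IXs do not bind at large layer separation [3], and Monte Carlo calculations put this threshold below about one Bohr radius [4]. Just under the threshold, effective field theory predicts bound clusters of many IXs [5]. Wrona *et al.* found no cohesion among two or three IXs at experimental separations, and proposed an electron–hole liquid within the random phase approximation [6]. Other work explains the dark phase by suppressed exchange and slow decay [7], or simulates point dipoles that repel by assumption [8]. None of these results controls the energy of arbitrarily many electrons and holes. Can many IXs hold together when two cannot?

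In this paper we prove that they cannot in a sufficiently wide bilayer, and we determine the spin content of its dilute ground state. To our knowledge this is the first no-binding theorem for IXs that holds for every particle number. Its closest mathematical precedent is the theorem of Frank, Lieb, Seiringer and Thomas for polarons [9]. We then bound the energy and stiffness of the fluid at the parameters of Ref. [2].

We consider $N$ electrons and $N$ holes in planes a distance $d$ apart. They are fermions with spin labels $\sigma_i,\tau_j=\pm1$, and a pair is dark when $\sigma\tau=+1$. Let $m$ be the reduced mass, $\kappa$ the dielectric constant and $a=\kappa\hbar^2/me^2$ the Bohr radius. With $d$ as the unit of length and $e^2/\kappa d$ as the unit of energy,

$$H=-\frac{\eta^2}{2}\Big[\alpha\sum_i\nabla_{x_i}^2+(1-\alpha)\sum_j\nabla_{y_j}^2\Big]+U,$$

$$U=\sum_{i<j}\Big(\frac1{|x_i-x_j|}+\frac1{|y_i-y_j|}\Big)-\sum_{i,j}\big[V(r_{ij})+\sigma_i\tau_j\gamma(r_{ij})\big].\tag{1}$$

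Here $\eta^2=a/d$, $\alpha=m/m_e$, $r_{ij}=|x_i-y_j|$ and $V(r)=(1+r^2)^{-1/2}$. The electron–hole exchange $\gamma$ is any function with $0\le\gamma\le\gamma_0V^3$. One dark or bright IX has ground-state energy $E_D$ or $E_B$. The splitting $\Delta_{BD}=E_B-E_D$ is positive unless $\gamma$ vanishes.

To count excitons without assuming that they exist, draw around each hole an open disc whose radius $R_j$ is half the distance to the nearest other hole. These discs are disjoint. Let $\mathcal N_h$ count the discs that contain exactly one electron, with that electron forming a dark pair with the hole. Define also

$$\mathcal R_h=\sum_j\ell_j^{-3},\qquad \ell_j=\max(R_j,4/3).$$

Exchanging the roles of electrons and holes defines $\mathcal N_e$ and $\mathcal R_e$. Set $\mathcal N=\alpha\mathcal N_h+(1-\alpha)\mathcal N_e$, and likewise for $\mathcal R$.

**Theorem 1.** *Let $d\ge1600\,a$ and $\gamma_0\le10^{-4}$. For every $N\ge2$ and every mass ratio,*

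$$H\ \ge\ NE_D+\Delta_{BD}\,(N-\mathcal N)+10^{-3}\,\mathcal R.\tag{2}$$

Thus a repulsion of dipolar form survives exchange, dispersion and all many-body forces. The proof (Supplementary Notes 1–4) does not use the symmetry of the wave function, so it covers every spin sector.

Widely separated dark IXs have energy arbitrarily close to $NE_D$. The lowest energy in the plane is therefore *exactly* $NE_D$, and no cluster is bound.

Now confine the carriers to a hard-walled square at pair density $n$, and let $\mathcal E_N(n)$ be the ground-state energy per pair. Equation (2) gives

$$\mathcal E_N(n)-E_D\ \ge\ \Delta_{BD}\Big(1-\frac{\langle\mathcal N\rangle}{N}\Big)+10^{-3}\Big(2+\frac2n\Big)^{-3/2}.\tag{3}$$

Write $\mathcal E(n)=\liminf_{N\to\infty}\mathcal E_N(n)$. A self-bound phase needs $\mathcal E(n)\le E_D$, since otherwise it lowers its energy by evaporating. Equation (3) excludes this at every density, whether the phase is excitonic, metallic or crystalline.

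The left side of Eq. (3) tends to zero as $n\to0$, uniformly in $N$ (Note 4). For any nonzero splitting, it follows that $\langle\mathcal N\rangle/N\to1$: *the dilute ground state is made of dark excitons*.

The sample of Ref. [2] has $d=16$ nm [7] and $a\approx10$–$15$ nm, far outside the range of Theorem 1. The next two results apply there.

**Theorem 2.** *Let $\gamma$ have a nonnegative Fourier transform, with $\gamma_0\le1/2$. For every $d$, $n$ and mass ratio,*

$$\mathcal E(n)\ge-1-\gamma_0+\frac{\pi\eta^2n}{2}+(1-2\gamma_0)\,w(n),\tag{4}$$

*where $w$ is the increasing function*

$$w(n)=\int_0^{\pi n}\frac{1-e^{-t}}{\sqrt{\pi t}}\Big(\frac{\pi n}{t}-1\Big)dt\ \ge\ \frac{4\pi}{3}n^{3/2}\Big(1-\frac{\pi n}{10}\Big).$$

The proof is in Note 5. To compare with free IXs, we use the trial function $e^{-r^2/8}$, which gives

$$E_D\le\frac{\eta^2}{8}-\frac{\sqrt\pi}{2}e^{1/4}\,\mathrm{erfc}(1/2)\le\frac{\eta^2}{8}-0.5456.$$

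For $\kappa=13$ and $d=16$ nm the energy unit is 6.92 meV. The GaAs electron mass gives $a\ge10$ nm for any hole mass, so $\eta^2\ge5/8$. Allowing $\gamma_0\le0.005$, about 35 μeV, we find for $n\ge0.2$

$$\mathcal E(n)-E_D\ge\frac58\Big(\frac{\pi n}{2}-\frac18\Big)+0.99\,w(n)-0.4594.\tag{5}$$

The right side increases with $n$ and exceeds 0.006 at $n=0.2$, which is about $7.8\times10^{10}\,\mathrm{cm^{-2}}$. At $9\times10^{10}\,\mathrm{cm^{-2}}$ ($n=0.2304$) it exceeds 0.114. At the reported density, therefore, *every* bulk state lies at least 0.78 meV per pair above free IXs.

We turn to the stiffness. An incompressible phase is one at which the chemical potential $\mu=d(n\mathcal E)/dn$ jumps upward.

**Theorem 3.** *Let $\gamma=0$. For every $d$ and mass ratio, $\mathcal E_N(n)/\sqrt n$ and $\mathcal E(n)/\sqrt n$ are concave in $n$. Hence $\mu$ has no upward jump, and wherever the derivative exists,*

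$$n\frac{d\mu}{dn}\le3\mu-\frac{15}{4}\mathcal E.\tag{6}$$

The proof is in Note 6. As in Ref. [8], we identify the blue shift $\Delta E$ with $\mu-E_D$, and we neglect thermal corrections. At the reported density $\mathcal E>E_D>-1$, so Eq. (6) gives $n\,d\mu/dn\le3\Delta E+3/4$. With the measured $\Delta E=10.5$ meV [2], this is less than 37 meV. The uncorrelated plate-capacitor formula gives 20 meV at $9\times10^{10}\,\mathrm{cm^{-2}}$. Close packing therefore cannot make the fluid even twice as stiff as an uncorrelated gas.

These results concern equilibrium, parabolic bands and layers of zero thickness. They do not address phase coherence, and they allow transitions at positive pressure. We have not excluded self-binding at lower densities in the sample of Ref. [2]. The two-exciton results [4] suggest that the constant 1600 is very conservative.

In conclusion, a sufficiently wide bilayer binds no number of excitons, and its dilute ground state is dark. At the experimental separation, the ideal bilayer is neither self-bound at the reported density nor incompressible. Within this model, a phase at that density must be sustained by confinement or by pumping, as in the mechanism of Ref. [7].

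---

[1] M. Combescot, O. Betbeder-Matibet and R. Combescot, Phys. Rev. Lett. **99**, 176403 (2007).

[2] K. Cohen, Y. Shilo, R. Rapaport, K. West and L. Pfeiffer, arXiv:1506.09058; see also Nano Lett. **16**, 3726 (2016).

[3] A. D. Meyertholen and M. M. Fogler, Phys. Rev. B **78**, 235307 (2008).

[4] R. M. Lee, N. D. Drummond and R. J. Needs, Phys. Rev. B **79**, 125308 (2009).

[5] J. Führer, H.-W. Hammer and D. T. Son, arXiv:2612.28328.

[6] P. R. Wrona, E. Rabani and P. L. Geissler, ACS Nano **16**, 15339 (2022).

[7] Y. Mazuz-Harpaz, M. Khodas and R. Rapaport, arXiv:1803.03918.

[8] Y. Mazuz-Harpaz, M. Zimmerman, S. Gazit and R. Rapaport, arXiv:2611.33289.

[9] R. L. Frank, E. H. Lieb, R. Seiringer and L. E. Thomas, Publ. Math. IHÉS **113**, 39 (2011).

[10] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[11] E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge, 2010).

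[12] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987).

[13] P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).

[14] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007); H. Cohn and M. de Courcy-Ireland, arXiv:1603.09684.

[15] E. H. Lieb and H. Narnhofer, J. Stat. Phys. **12**, 291 (1975).

---

# Supplementary Information

## Supplementary Note 1 - Interaction of smeared charges

We use Onsager's method of smearing point charges [10], with nearest-neighbor radii as in proofs of the stability of matter [11]. Those proofs can afford to lose a constant energy per particle. Here the loss must stay below the dipolar repulsion at all distances, so we will give the two charges of each pair a common, adjustable radius. All decimals below are evaluations of the displayed formulas.

Put $b=4/3$, $q=\sqrt{1+r^2}$ and

$$W=\frac1r-V=\frac1{rq(r+q)},\qquad v=1-V=\frac{r^2}{q(1+q)}.$$

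The function $W$ is decreasing and convex, and $W\ge V^3/2$. The product $r^3W$ increases and equals $16/45$ at $r=b$. The ratio $v/r^2$ decreases from $1/2$.

Write the Coulomb interaction of two uniform three-dimensional balls of unit charge, with radii $s,t$ and center distance $r$, as $1/r-G_{s,t}(r)$. By Newton's theorem, $G_{s,t}$ is nonnegative, nonincreasing in $r$, and zero for $r\ge s+t$. It is nondecreasing in each radius, because enlarging a ball never raises its potential at any point.

For equal radii, the standard two-ball formula is

$$G_s(r)\equiv G_{s,s}(r)=\frac{(2-z)^4(z^2+8z+10)}{160\,r},\qquad z=\frac rs\le2.\tag{S1}$$

It implies

$$G_s(r)\le\frac{3u^4}{16s^4r}\qquad\text{if } r\ge2s-u,\ u\ge0.\tag{S2}$$

Two opposite balls of radius $s$ at distance $u$ have total electrostatic energy $L_s(u)=6/(5s)-1/u+G_s(u)$. For $u\le2s$,

$$L_s(u)=\frac{u^2}{2s^3}-\frac{3u^3}{16s^4}+\frac{u^5}{160s^6}.\tag{S3}$$

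Next, center a ball of radius $b$ on the surface of a ball of radius $r\ge b$. At depth $p$, the potential of the large ball is below that of a point charge by $p^2(3r-p)/[2r^3(r-p)]$. The small ball has charge $3(r-p)(b^2-p^2)\,dp/(4rb^3)$ at that depth. Integrating over $0<p<b$ gives

$$G_{r,b}(r)=\frac{3b^2}{20r^3}-\frac{b^3}{32r^4}\le\frac{4}{15r^3}.\tag{S4}$$

Finally, define $K=W-G_b$ and $J_0(r)=K(r)+G_b(2r)$. Then $v-L_b=0.1+K$.

**Lemma 1.** *$K$ increases on $[0,b]$ from $K(0)=-0.1$, and is positive for $r\ge b$. Moreover, $J_0\ge0.026$ for $r\le2.4$, $J_0\ge0.023$ for $r\le2b$, and $J_0=W$ for $r\ge2b$.*

*Proof.* On $[0,b]$ we have $K'/r=V^3-g$, where $g=b^{-3}(1-9z/16+z^3/32)$ and $z=r/b$. For $r\le1/2$, $V^3>0.7>g$. On $[1/2,b]$ the function $V^3$ is convex and $|g'|\le0.178$, so

$$V^3\ge0.216+0.311(b-r)>0.198+0.178(b-r)\ge g.$$

Thus $K$ increases on $[0,b]$.

For $1\le z<2$, $r^3G_b$ is proportional to $z^2(2-z)^4(z^2+8z+10)$, whose logarithmic derivative is less than $2-4+1<0$. Hence $r^3K$ increases for $r\ge b$.

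Equation (S1) gives the following lower bounds.

| $r$ | 0 | 0.4 | 0.6 | 0.75 | 0.85 | 1 | 4/3 | 1.7 | 2 | 2.4 |
|---|---|---|---|---|---|---|---|---|---|---|
| $K(r)$ | −0.1 | −0.059 | −0.021 | 0.006 | 0.0215 | 0.040 | 0.060 | 0.059 | 0.048 | 0.0319 |
| $G_b(2r)$ | | 0.45 | 0.137 | 0.049 | 0.022 | 0.0047 | 0 | | | |

Between consecutive entries $r_1<r_2\le b$, use $J_0\ge K(r_1)+G_b(2r_2)$. Beyond $b$, use $J_0\ge K(r_1)(r_1/r_2)^3$. Every interval up to 2.4 gives at least 0.026, and $[2.4,2b]$ gives at least 0.023. ∎

## Supplementary Note 2 - An electrostatic inequality for any number of pairs

Let $H_e=-\frac{\eta^2}{2}\sum_i\nabla_{x_i}^2+U$, and define $H_h$ similarly. Then $H=\alpha H_e+(1-\alpha)H_h$. A reduction of this kind to fixed holes was used for $N=2$ in Ref. [3]. By symmetry it suffices to prove Eq. (2) for $H_e$, with $\mathcal N_h$ and $\mathcal R_h$ on the right. We may therefore fix all spin labels and all hole positions, taken distinct.

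**Pairing.** Call an electron *lone* if it is the only electron in some disc, and pair it with that disc's hole. Pair the other carriers by repeatedly removing a closest electron–hole pair. Relabel so that $x_i$ is paired with $y_i$, and put $u_i=|x_i-y_i|$.

If electron $i$ is lone, then $r_{ij},r_{ji}\ge R_i>u_i$ for every $j\ne i$. If neither $i$ nor $j$ is lone and pair $i$ was removed first, then $r_{ij},r_{ji}\ge u_i$. In all cases

$$r_{ij},\,r_{ji}\ge\min(u_i,u_j).\tag{S5}$$

Call pair $i$ *tight* if its electron is lone, $R_i>1$ and $u_i^2<\ell_i/2$. Call all other pairs *loose*. Smear both charges of pair $i$ over balls of radius

$$s_i=\ell_i\ \ \text{(tight)},\qquad s_i=b\ \ \text{(loose)},$$

with all centers placed in one plane. Write $G_{ij}=G_{s_i,s_j}$.

**Lemma 2.** *For every configuration, $U+N\ge\sum_i\Phi_i$, where*

$$\Phi_i=v(u_i)-\sigma_i\tau_i\gamma(u_i)-L_{s_i}(u_i)+\sum_{j\ne i}\big[J_{ij}-\gamma(r_{ij})\big],\tag{S6}$$

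$$J_{ij}=W(r_{ij})-G_{ij}(r_{ij})+G_{ij}(2r_{ij}).$$

*Every term in the sum over $j$ is nonnegative.*

*Proof.* The total electrostatic energy of the balls is nonnegative. Subtract it from the spin-independent part of $U+N$. What remains is

$$\sum_i\big[v(u_i)-L_{s_i}(u_i)\big]+\sum_{i\ne j}\big[W(r_{ij})-G_{ij}(r_{ij})\big]+\sum_{i<j}\big[G_{ij}(|x_i-x_j|)+G_{ij}(|y_i-y_j|)\big].$$

Take two pairs with $u_i\le u_j$. By (S5), $|x_i-x_j|\le r_{ji}+u_i\le2r_{ji}$ and $|y_i-y_j|\le r_{ij}+u_i\le2r_{ij}$. Since $G_{ij}$ is nonincreasing and $\sigma_i\tau_j\le1$, the claimed inequality follows.

For positivity, write $r=r_{ij}$ and $s=\max(s_i,s_j)$.

- If $s=b$, then $J_{ij}=J_0(r)$, and Lemma 1 applies.
- If exactly one radius exceeds $b$, it equals $R_k$ for a tight pair $k$, so $r\ge s$. Then (S4) gives $G_{ij}(r)\le4/(15r^3)$.
- If both radii exceed $b$, then $r\ge2s-u_i\ge s$ and $u_i^4\le s^2/4$. For $r<2s$, (S2) gives $G_{ij}(r)\le3/(64s^2r)\le3/(16r^3)$. For $r\ge2s$, $G_{ij}(r)=0$.

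In the last two cases $W(r)\ge16/(45r^3)$, so $J_{ij}\ge W(r)/4$. Finally, $\gamma\le\min(\gamma_0,2\gamma_0W)$ is smaller than each of these lower bounds on $J_{ij}$. ∎

## Supplementary Note 3 - Energy of the loose pairs

Put $\varepsilon_D=1+E_D$ and $\varepsilon_B=1+E_B$. Since $v\le r^2/2$ and $\eta\le1/40$, comparison with the harmonic oscillator gives

$$\varepsilon_D\le\varepsilon_B\le\eta+\gamma_0\le0.0251.\tag{S7}$$

A loose pair has $\Phi_i\ge0.1+K(u_i)-\gamma_0\ge-\gamma_0$. There are three cases.

(i) If $u_i\ge0.6$, Lemma 1 and the table give $\Phi_i\ge0.0789$.

(ii) Suppose $u_i<0.6$ and $R_i\le1$. If $u_i\ge0.4$, then $\Phi_i\ge0.0409$. Otherwise let $j$ be a hole nearest to hole $i$. Then $R_j\le R_i\le1$, so $s_j=b$. Also $r_{ij}\le2R_i+u_i<2.4$. Keeping this term of (S6) gives $\Phi_i\ge0.026-2\gamma_0\ge0.0258$.

(iii) Suppose $u_i<0.6$ and $R_i>1$. Electron $i$ lies in its own hole's disc, and the pair would be tight if that electron were lone. So the disc contains a second electron $k$. This electron is not lone, and its own hole is more than $R_i$ away, so pair $k$ is of type (i). Thus $\Phi_i+\Phi_k>2\times0.0258$. Because the discs are disjoint, no $k$ is used twice.

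The loose pairs therefore have an average $\Phi_i$ of at least 0.0258. Since $10^{-3}b^{-3}<0.0005$,

$$\sum_{\rm loose}\Phi_i\ge\sum_{\rm loose}\big(\varepsilon_B+10^{-3}\ell_i^{-3}\big).\tag{S8}$$

No kinetic energy has been used so far.

## Supplementary Note 4 - Energy of the tight pairs and proof of Theorem 1

**Potential energy.** For a tight pair $i$, write $s=\ell_i$, $u=u_i$ and $\tilde v=v-\sigma_i\tau_i\gamma$. In (S6) keep only a hole $j$ nearest to hole $i$. It has $R_j\le R_i$, and hence $s_j\le s$.

If $s=b$, then $r_{ij}\le2b+u$. Lemma 1 gives $J_{ij}\ge\min\{0.023,W(2b+u)\}$, and (S3) gives $L_s\le u^2/(2s^3)$.

If $s>b$, then $|r_{ij}-2s|\le u<2s/3$, so $u/r_{ij}<1/2$. By (S2), $G_{ij}(r_{ij})\le3u^3/(32s^4)$. The cubic term in (S3) absorbs this and the fifth-order term, leaving

$$J_{ij}-L_s\ge W(2s+u)-\frac{u^2}{2s^3}.$$

The product $s^3W(2s+u)$ increases with $s$. By convexity of $W$ it is at least $b^3[W(2b)+uW'(2b)]\ge0.0565-0.06u$. Also $0.023\,b^3>0.0545$, and $s^3\gamma(r_{ij})\le\gamma_0[sV(R_i)]^3\le\gamma_0$. In both cases,

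$$\Phi_i\ge\tilde v(u)+s^{-3}\big(0.0544-0.06u-u^2/2\big).\tag{S9}$$

**Kinetic energy.** Fix all electrons but one. Consider any disc of radius $R>1$ that contains none of the fixed electrons. Put $s=\max(R,b)$ and $\rho=\sqrt{s/2}<R$. The moving electron forms a tight pair with this hole exactly when its distance $u$ from the hole is less than $\rho$. Let $\varepsilon$ be $\varepsilon_D$ or $\varepsilon_B$ according to their spins, and define

$$\theta(u)=\frac\pi2\min\{(u/\rho)^3,1\},\qquad\delta=\frac2{s^3}\le\frac{27}{32}.$$

We use the IMS localization identity [12],

$$|\nabla\psi|^2+\theta'^2|\psi|^2=|\nabla(\psi\cos\theta)|^2+|\nabla(\psi\sin\theta)|^2.$$

The right side is at least $(1-\delta)|\nabla(\psi\cos\theta)|^2$. The function $\psi\cos\theta$ vanishes for $u\ge\rho$, so it is a trial function for a single IX in the whole plane. Therefore

$$\frac{\eta^2}{2}\int_{\rm disc}|\nabla\psi|^2\ge\int_{u<\rho}Q\,|\psi|^2,\qquad Q=(1-\delta)(\varepsilon-\tilde v)\cos^2\theta-\frac{\eta^2}{2}\theta'^2.$$

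Sum over these disjoint discs, integrate over the fixed electrons, and sum over the choice of moving electron. With Lemma 2 this gives, as quadratic forms,

$$H_e+N\ge\sum_{\rm tight}(Q_i+\Phi_i)+\sum_{\rm loose}\Phi_i.\tag{S10}$$

**Combining the two.** By (S7), $\tilde v-\varepsilon\ge v-0.0252$. Also $s^3\eta^2\theta'^2/2=9\pi^2\eta^2u^4\le0.056u^4$. Using (S9),

$$s^3(Q_i+\Phi_i-\varepsilon)\ge F\equiv0.004+2v-\frac{u^2}{2}-0.056u^4-0.06u+X,$$

$$X=(1-\delta)(v-0.0252)\,s^3\sin^2\theta.$$

For $u<\rho$ we have $8u^6\le s^3\sin^2\theta\le20u^6$. Since $v(1/4)>0.0252$, it follows that $X\ge0$ for $u\ge1/4$ and $X\ge-0.00013$ everywhere. We now check that $F\ge10^{-3}$, using the fact that $v/u^2$ decreases.

- For $u\le1/2$, $2v-u^2/2-0.056u^4\ge0.33u^2$, and $0.33u^2-0.06u\ge-0.00273$. Hence $F>0.0011$.
- For $1/2\le u\le3/4$, the same combination is at least $0.17u^2\ge0.06u$. Hence $F\ge0.004$.
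- For $3/4\le u\le1$, $2v\ge0.585u^2\ge u^2/2+0.06u$. Since $v\ge0.2$ and $1-\delta\ge5/32$, we also have $X\ge0.21u^6\ge0.056u^4$. Hence $F\ge0.004$.
- For $1\le u<\rho$, we have $s>2$ and $\delta<1/4$. Then $X\ge1.6u^6$, which exceeds the sum of the negative terms. Hence $F\ge0.004$.

Each tight pair thus contributes at least $\varepsilon+10^{-3}\ell_i^{-3}$ to (S10). The loose pairs obey (S8). Only tight dark pairs receive $\varepsilon_D$ in place of $\varepsilon_B$, and there are at most $\mathcal N_h$ of them. Therefore

$$H_e\ge NE_D+\Delta_{BD}(N-\mathcal N_h)+10^{-3}\mathcal R_h,$$

which proves Theorem 1. ∎

**Finite density.** If the holes lie in a square of area $N/n$, their disjoint discs lie in a square of area $(1+\sqrt2)^2N/n$. The mean of $R_j^2$ is then below $2/n$, and the mean of $\ell_j^2$ is below $2+2/n$. The same holds for the electrons. Jensen's inequality now gives Eq. (3).

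**Dilute limit.** Given $\zeta>0$, choose a compactly supported state of one dark pair with energy below $E_D+\zeta$. For small $n$, place $N$ copies in the square on a grid of spacing at least $1/(2\sqrt n)$. Their supports are disjoint, so antisymmetrization does not change the energy. Neutral copies at distance $r$ interact as $O(r^{-3})$, which is summable in two dimensions. Hence $\mathcal E_N(n)\le E_D+\zeta+C_\zeta n^{3/2}$, with $C_\zeta$ independent of $N$. Let $n\to0$ and then $\zeta\to0$.

## Supplementary Note 5 - Energy bound at any layer separation

We bound the kinetic and potential energies separately, as Ref. [15] does for jellium.

The Li–Yau inequality [13] states that the first $k$ Dirichlet eigenvalues of $-\nabla^2$ in a planar domain of area $A$ sum to at least $2\pi k^2/A$. With two spin states per species, the kinetic energy in Eq. (1) is therefore at least $N\pi\eta^2n/2$.

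Both $V$ and $\gamma$ have nonnegative Fourier transforms. Apply the positivity of $V$ to charges $+1$ at $x_i$ and $-1$ at $y_j$. Apply that of $\gamma$ to charges $\sigma_i$ and $-\tau_j$. Since $\gamma\le2\gamma_0W$,

$$U\ge-N(1+\gamma_0)+(1-2\gamma_0)\sum_{i<j}\big[W(|x_i-x_j|)+W(|y_i-y_j|)\big].\tag{S11}$$

Now write

$$W(r)=\int_0^\infty\frac{1-e^{-t}}{\sqrt{\pi t}}\,e^{-tr^2}dt,$$

and apply the linear programming bound [14] to each Gaussian, as follows. For $N$ points in a square of side $\Lambda=\sqrt{N/n}$, subtract a uniform background of total charge $N$ on the concentric square of side $\Lambda+2\sqrt\Lambda$. Positivity of the Gaussian kernel gives, uniformly in the positions,

$$\frac1N\sum_{i\ne j}e^{-t|x_i-x_j|^2}\ge\frac{\pi n}{t}-1-o(1)\qquad(N\to\infty).$$

The left side is also nonnegative. By Fatou's lemma, each species contributes at least $N[w(n)-o(1)]/2$ to the sum in (S11). This proves Eq. (4). The explicit bound on $w$ follows from $1-e^{-t}\ge t-t^2/2$. ∎

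## Supplementary Note 6 - Bound on the stiffness

We use the dilation that underlies the virial theorem. Multiply all coordinates by $\sqrt n$, so that the square has the fixed area $N$. For $\gamma=0$, in the new coordinates,

$$\frac{H}{\sqrt n}=\sqrt n\,T+\sum_{i<j}\Big(\frac1{|x_i-x_j|}+\frac1{|y_i-y_j|}\Big)-\sum_{i,j}\frac1{\sqrt{n+r_{ij}^2}},$$

where the kinetic operator $T\ge0$ does not depend on $n$. In any fixed state, every term is concave in $n$. Concavity survives both the infimum over states and the lower limit in $N$.

The derivative of a concave function cannot jump upward, so neither can $\mu=\mathcal E+n\mathcal E'$. The inequality $(\mathcal E/\sqrt n)''\le0$ reads $n^2\mathcal E''\le n\mathcal E'-\frac34\mathcal E$. Therefore

$$n\frac{d\mu}{dn}=2n\mathcal E'+n^2\mathcal E''\le3(\mu-\mathcal E)-\frac34\mathcal E,$$

which is Eq. (6). ∎
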